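\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Frobenius Pull-Backs in Genus 2]
{Frobenius Pull-Backs of Vector Bundles in Genus 2 and Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus 2 in characteristic 2.
Joshi and Xia determined which stable rank-2 bundles on $X$, with
determinant a theta characteristic, can be destabilized by Frobenius.
We obtain their theorem and its converse from a chain of three
equivalences. Once a square root of the destabilizing line bundle is
taken, the only direct image that has to be examined is $F_*(\cO_X)$.
We also give a short proof of their theorem on Higgs bundles.
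\end{abstract}
\maketitle

\section{Introduction and Results}
Fix an algebraically closed field $k$ of characteristic 2 and a smooth
connected projective curve $X$ over $k$ of genus 2. Write $\Omega$ for the
canonical bundle, $J^d$ for the set of line bundles of degree $d$, and
$$
F : X \longrightarrow X
$$
for the absolute Frobenius. Let $L_\theta \in J^1$ be any theta
characteristic, so that $L_\theta^2 \cong \Omega$. Raynaud
\cite[\S4]{Ra} showed that one such line bundle is
$$
B_1 = F_*(\cO_X)/\cO_X .
$$

We keep the notation of \cite{JX}. Thus $S_O$ and $S_\theta$ are the
moduli spaces of semi-stable rank-2 bundles with determinant $\cO_X$ and
$L_\theta$, and the orbit of a bundle $V$ under the 2-torsion of $J^0$ is
$$
J_2(V) = \{V \otimes T : T \in J^0,\ T^2 \cong \cO_X\}.
$$

\begin{thm} \label{thm:1}
There is a bundle $V_1 \in S_\theta$ such that, for $V \in S_\theta$,
$$
F^*(V) \text{ is semi-stable} \iff V \notin J_2(V_1).
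$$
If $L_\theta = B_1$, then $V_1$ is an extension of $L_\theta$ by $\cO_X$.
In all cases $V_1 \cong F_*(L_\theta \otimes B_1^{-1})$ and
$J_2(V_1) = \{V_1\}$.
\end{thm}

As $\det F^*(V) = L_\theta^2$, this yields

\begin{cor}
The rule $V \mapsto F^*(V) \otimes L_\theta^{-1}$ defines a map
$$
S_\theta \setminus \{V_1\} \longrightarrow S_O .
$$
\end{cor}

The missing point is recovered by adding a Higgs field. Let
$S_\theta(L_\theta)$ be the moduli space of semi-stable rank-2 Higgs
bundles $(V, \phi : V \to V \otimes L_\theta)$ with $\det V = L_\theta$.
Define $S_O(\Omega)$ likewise, with trivial determinant and fields
twisted by $\Omega$ \cite{Ni}. A Higgs bundle is called
{\em Frobenius stable} if both it and its pull-back by $F$ are stable.
We use one symbol for a Higgs field on $V$ and for the fields it induces
on the twists of $V$ by line bundles.

\begin{thm} \label{thm:2}
\mbox{}
\begin{enumerate}
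\item The bundle underlying a point of $S_\theta(L_\theta)$ lies in
$S_\theta$ or in $J_2(\cO_X \oplus L_\theta)$.
\item There are Higgs fields $\phi_0$ on $\cO_X \oplus L_\theta$ and
$\phi_1$ on $V_1$ that make every $(W,\phi_0)$ with
$W \in J_2(\cO_X \oplus L_\theta)$, and every $(V,\phi_1)$ with
$V \in J_2(V_1)$, Frobenius stable.
\end{enumerate}
\end{thm}

Semi-stability is open in families of Higgs bundles \cite{Ni}, so we obtain

\begin{cor}
The rule
$(V,\phi) \mapsto (F^*(V) \otimes L_\theta^{-1}, F^*(\phi))$
maps an open subset of $S_\theta(L_\theta)$ to $S_O(\Omega)$. This subset
contains the pairs $(V,0)$ with $V \in S_\theta \setminus \{V_1\}$ and the
pairs in Theorem~\ref{thm:2}(2).
\end{cor}

The contribution of this note is the proof. Joshi and Xia \cite{JX},
working with $L_\theta = B_1$, proved that $F^*(V)$ is semi-stable for
$V \notin J_2(V_1)$, and they proved Theorem~\ref{thm:2}. They present
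each $V \in S_\theta$ as an extension, using a theorem of Narasimhan and
Ramanan, and then compute the kernel of Frobenius on extension classes.

Theorem~\ref{thm:1} in the form above is due to Yu and Xia
\cite[\S\S3--5, 12, 13]{YX}. Their argument, which also appears in
\cite[\S4]{JRXY}, is the simplest earlier one that we know. For every
line bundle $L$ they prove the formula $\det F_*(L) = B_1 \otimes L$,
bound the line subbundles of $F_*(L)$, and check that Frobenius
destabilizes $F_*(L)$. They then use adjunction to turn a destabilizing
quotient $F^*(V) \to L$ into an embedding $V \to F_*(L)$. The determinant
formula gives its co-length and identifies $L$. Related arguments in other
characteristics are in \cite{LP, Zh}. In \cite{Zh} the adjoint map is
shown to be an isomorphism by stability and equality of slopes, as it is
here.

The proof of Yu and Xia is already short, and we take the use of
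adjunction from it. Our simplification is to write $L = A^2 = F^*(A)$ and
absorb $A$ into $V$ {\em before} applying adjunction. Nothing then has to
be proved about $F_*(L)$ for $L \neq \cO_X$, and the determinant formula
drops out. Every step is also reversible, so a single argument produces the
destabilized bundles and shows that there are no others. In exchange we
use the classical fact that $J^0$ is divisible. Square roots of line
bundles do occur in \cite[\S\S3, 10]{YX}, where they serve to split an
extension and to compare moduli spaces with different determinants.

For $L_\theta = B_1$, the fields in Theorem~\ref{thm:2} are those of
\cite{JX}. We treat both at once, without decomposing $F^*(V_1)$.

\section{The Direct Image of the Structure Sheaf}
The slope of a bundle $V$ is $\mu(V) = \deg(V)/\operatorname{rank}(V)$.
A rank-2 bundle $V$ is stable (semi-stable) when $\deg(M) < \mu(V)$
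($\deg(M) \le \mu(V)$) for all line subbundles $M$. In degree 1 both
conditions say that every line subbundle has degree at most 0. Recall
also that $F^*(A) = A^2$ for a line bundle $A$, so $F^*$ doubles degrees.

Put $E = F_*(\cO_X)$. Since $F$ is finite and flat of degree 2, $E$ is a
rank-2 bundle of algebras. Its unit section vanishes nowhere and gives
the exact sequence of bundles
\begin{equation} \label{eq:ext}
0 \longrightarrow \cO_X \longrightarrow E \longrightarrow B_1
\longrightarrow 0 .
\end{equation}
Thus $\det E = B_1$. From $\chi(E) = \chi(\cO_X) = -1$ and Riemann--Roch
we get $\deg(E) = 1$. For every bundle $W$, adjunction of $F^*$ and $F_*$
reads
\begin{equation} \label{eq:adj}
\Hom(F^*(W), \cO_X) \cong \Hom(W, E).
\end{equation}

\begin{prop} \label{prop:E}
The bundle $E$ is stable.
\end{prop}
\begin{proof}
If $M$ is a line bundle of positive degree, then
$\Hom(M,E) \cong \Hom(M^2,\cO_X) = 0$.
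\end{proof}

\section{Stable Vector and Higgs Bundles}
The first two propositions are textbook facts, valid in every
characteristic.

\begin{prop} \label{prop:root}
Every line bundle of degree 0 is of the form $A^2$ with $A \in J^0$.
\end{prop}
\begin{proof}
The points of an abelian variety over an algebraically closed field form
a divisible group \cite[\S6, Application 2]{Mu}. Apply this to the
Jacobian of $X$.
\end{proof}

\begin{prop} \label{prop:schur}
A non-zero map between stable bundles of rank 2 and degree 1 is an
isomorphism.
\end{prop}
\begin{proof}
An image of rank 1 would have degree $\ge 1$ as a quotient of the source
and degree $\le 0$ as a subsheaf of the target. So the map is injective,
and its cokernel has length $1-1 = 0$.
\end{proof}

For a rank-2 Higgs bundle $(V, \phi : V \to V \otimes L)$, stability and
semi-stability are tested only on the invariant line subbundles, those
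$M$ with $\phi(M) \subset M \otimes L$. Twisting $V$ by a line bundle
affects neither property.

\begin{prop} \label{prop:higgs}
Let $V$ have rank 2 and determinant $L_\theta$. Suppose that $V$ has line
subbundles $P$ and $P'$ of degree 0, possibly equal, with
$P' \cong P^{-1}$. Then the Higgs field
$$
\phi : V \longrightarrow V/P' \cong P \otimes L_\theta
\longrightarrow V \otimes L_\theta
$$
makes $(V,\phi)$ Frobenius stable.
\end{prop}
\begin{proof}
Let $M$ be an invariant line subbundle. If $\phi(M) = 0$, then $M = P'$.
Otherwise $\phi(M)$ is a non-zero subsheaf of both $M \otimes L_\theta$
and $P \otimes L_\theta$, so $M = P$. In either case
$\deg(M) = 0 < \mu(V)$. The field $F^*(\phi)$ has kernel $F^*(P')$ and
image $F^*(P) \otimes \Omega$. Since $F^*(P)$ and $F^*(P')$ are again
subbundles of degree 0, the same reasoning applies to it.
\end{proof}

\section{The Frobenius Map on the Moduli Spaces}

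\subsection{The destabilized bundles}
Let $V$ be stable of rank 2 and degree 1. Then $F^*(V)$ has slope 1, so
it fails to be semi-stable exactly when it has a quotient line bundle of
degree $\le 0$. This is the same as having a non-zero map to a line bundle
of degree 0: in one direction add an effective divisor to the quotient,
and in the other take the image. By Proposition~\ref{prop:root}, the line
bundles of degree 0 are the $A^2 = F^*(A)$ with $A \in J^0$. Therefore
\begin{align*}
& F^*(V) \text{ is not semi-stable} \\
&\quad \iff \Hom(F^*(V \otimes A^{-1}), \cO_X) \neq 0
   && \text{for some } A \in J^0 \\
&\quad \iff \Hom(V \otimes A^{-1}, E) \neq 0
   && \text{for some } A \in J^0 \\
&\quad \iff V \cong E \otimes A
   && \text{for some } A \in J^0 .
\end{align*}
The second equivalence is \eqref{eq:adj}, and the third follows from
Propositions~\ref{prop:E} and~\ref{prop:schur}.

The stable bundle $E \otimes A$ lies in $S_\theta$ exactly when
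$$
A^2 \cong L_\theta \otimes B_1^{-1}.
$$
Choose a solution $A_1$ by Proposition~\ref{prop:root} and set
$V_1 = E \otimes A_1$. The other solutions differ from $A_1$ by
2-torsion, so the destabilized members of $S_\theta$ form the set
$J_2(V_1)$. If $L_\theta = B_1$, take $A_1 = \cO_X$; then $V_1$ is the
extension \eqref{eq:ext}. Finally, the projection formula gives
$E \otimes A \cong F_*(A^2) \cong F_*(L_\theta \otimes B_1^{-1})$ for every
solution $A$. The proof of Theorem~\ref{thm:1} is complete.

\begin{rem}
If $L_\theta \not\cong B_1$, then
$H^0(V_1) = H^0(L_\theta \otimes B_1^{-1}) = 0$, so $V_1$ is not an
extension of $L_\theta$ by $\cO_X$. The choice $L_\theta = B_1$ made in
\cite[\S4]{JX} is therefore necessary for that clause; compare the erratum
in \cite[\S13]{YX}.
\end{rem}

\subsection{Adding a Higgs field}
Let $(V,\phi) \in S_\theta(L_\theta)$ with $V \notin S_\theta$. Choose a
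line subbundle $M$ of positive degree and put $T = V/M$. Then
$\deg(T) \le 0$ and $M \cong T^{-1} \otimes L_\theta$. As $M$ cannot be
invariant, the composite
$$
M \stackrel{\phi}{\longrightarrow} V \otimes L_\theta
\longrightarrow T \otimes L_\theta
$$
is a non-zero section of $T^2$. Hence $T^2 \cong \cO_X$, and the composite
is an isomorphism. The second arrow therefore splits, and
$$
V \cong T \oplus M \cong T \otimes (\cO_X \oplus L_\theta).
$$
This is part (1) of Theorem~\ref{thm:2}.

For part (2), it suffices to apply Proposition~\ref{prop:higgs} to
$\cO_X \oplus L_\theta$ and to $V_1$, since twisting preserves Frobenius
stability. For $\cO_X \oplus L_\theta$, take $P = P' = \cO_X$. For $V_1$,
note that $A_1^4 \cong L_\theta^2 \otimes B_1^{-2} \cong \cO_X$. So
$A_1^{-1}$ has the same square as $A_1$, and
$$
V_1 = E \otimes A_1 \cong F_*(A_1^2) \cong E \otimes A_1^{-1}.
$$
By \eqref{eq:ext}, $V_1$ has subbundles $P \cong A_1$ and
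$P' \cong A_1^{-1}$. The proof of Theorem~\ref{thm:2} is complete.

\end{document}
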